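\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\def\A{\mathbb{A}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}_n}
\def\V{\mathcal{V}_n}
\def\e{\epsilon_o}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[Moments of global scores: a short proof]{A short proof of the lower bounds for moments of global scores of pairwise Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n$ be the optimal alignment score of two random words of length $n$, for instance the length of their longest common subsequence. Lember, Matzinger, Sova and Zucca bounded the convex moments of $L_n$ from below, assuming that a suitable random transformation of the words typically raises the expected score. For pairwise Markov chains this leads to $E|L_n-EL_n|^r\asymp n^{r/2}$. We prove their general theorem by one telescoping sum and Jensen's inequality, under the same hypotheses and with a constant seven times larger. We also give a short derivation of their theorem on pairwise Markov chains.
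\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Optimal alignment, longest common subsequence, random transformation, anti-concentration.

\noindent\textbf{AMS subject classification}: 60C05, 60E15, 60J10

\section{Introduction}

\subsection{Sequence comparison setting}
Let $X=(X_1,\ldots,X_n)$ and $Y=(Y_1,\ldots,Y_n)$ be random words over a finite alphabet $\A$, possibly dependent. Put $Z_j=(X_j,Y_j)$ and $Z=(Z_1,\ldots,Z_n)$. Given a scoring function $S:\A\times\A\to\mathbb{R}^+$ and a gap price $\delta\in\mathbb{R}$, the \emph{global score} is
$$L_n=L(Z):=\max\Big\{\sum_{i=1}^k S(X_{\rho_i},Y_{\tau_i})+\delta(n-k)\Big\}.$$
The maximum runs over all \emph{alignments}, that is, over $0\le k\le n$ and indices $\rho_1<\cdots<\rho_k$, $\tau_1<\cdots<\tau_k$ in $\{1,\ldots,n\}$. The choice $S(a,b)=I_{\{a=b\}}$, $\delta=0$ gives the length of the longest common subsequence (LCS).

In any alignment, $Z_j$ affects at most two terms of the sum. Hence
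\begin{equation}\label{lip}
|L(z)-L(z')|\le 2(\max S-\min S)\quad\text{if $z$ and $z'$ differ in one position.}
\end{equation}

\subsection{History and overview}
The question of how much the LCS fluctuates goes back to Chv\'atal and Sankoff \cite{CS}. For independent i.i.d.\ words, Steele \cite{St} showed that the variance is $O(n)$, and Waterman's simulations \cite{W} pointed to linear growth. For strongly biased letters, linear growth was proved by Lember and Matzinger \cite{LM} and by Houdr\'e and Ma \cite{HM}. Lember, Matzinger and Torres \cite{LMT} formalized the method as a two-step approach. One first shows that a random transformation raises the expected score outside an event of small probability $\Delta_n$, and then converts this bias into a moment bound.

The second step concerns the conditional mean $l$ of the score given a letter count. If $\Delta_n$ is negligible compared with the point probabilities of that count, then $l$ is increasing on the relevant range and the step is easy. This is the situation in \cite{LMT} and in the fast convergence theorem of Gong, Houdr\'e and Lember \cite{GHL}. If $\Delta_n\to0$ arbitrarily slowly, then $l$ need not be monotone. That case was treated by the uniform approximation method of \cite{GHL}, and in greater generality by Lember, Matzinger, Sova and Zucca \cite[Theorem 2.1]{LMSZ}. Their proof discards exceptional values of two conditioning variables in turn and splits the remaining values into intervals. It then estimates how much the images of these intervals under $l$ overlap, and counts well-separated points in their union. We know of no other proof of the full theorem. Deslandes and Houdr\'e \cite{DH} have since recovered the known LCS variance estimates from general inequalities, but those lower bounds concern the variance of functions of independent variables.

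The proof given here needs no selection of good values, no interval decomposition and no overlap or packing estimate. We sum the increments of $l$ between its first and last visits to a given interval. This bounds the number of visits, whether or not $l$ is monotone. The error is linear in the amount by which the bias falls short, so it can simply be averaged.

The framework, the transformation, the formula for the increments of $l$ and the use of conditional Jensen all come from \cite{LMT,GHL,LMSZ}. Proving anti-concentration by showing that an increasing chain spends little time near any value is an idea that goes back to Erd\H{o}s \cite{E}. Fox, Kwan and Sauermann \cite[Theorem 1.2]{FKS} applied it to functions of independent bits whose increments are large outside a superpolynomially unlikely event. What is added here is the estimate \eqref{key}, which requires no rate for $\Delta_n$.

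Section \ref{gen} states the general theorem. Section \ref{pmc} deduces from it the result on pairwise Markov chains, \cite[Theorem 3.1]{LMSZ}, and Section \ref{upper} supplies the matching upper bound. The general theorem is proved in Section \ref{proof}, which can be read directly after Section \ref{gen}. As in \cite{LMSZ}, the bias of the transformation is a hypothesis of both theorems.

\section{General lower bound}\label{gen}
A \emph{random transformation} $\R$ maps the finite sample space of $Z$ into itself, using randomness independent of $Z$. Its expected effect on the score is
$$d(z):=E[L(\R(z))]-L(z).$$

\subsection{The main theorem}
Let $U$ and $V$ be functions of $Z$, with $U$ an integer and $V$ an integer vector. Whenever $P(U=u,V=v)>0$, write $P_{(u,v)}$ for the conditional law of $Z$ on this event and put
$$l(u,v):=E[L(Z)\mid U=u,V=v].$$

\para{Assumptions.} The following are the hypotheses of \cite[Theorem 2.1]{LMSZ}. The constants $\e>0$, $A\ge0$ and $c>0$ do not depend on $n$.
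\begin{description}
\item[A1] $P(d(Z)<\e)\le\Delta_n$, where $\Delta_n\to0$.
\item[A2] $L(\R(Z))-L(Z)\ge-A$.
\item[A3] There is a set $\V$ of possible values of $V$ and, for each $v\in\V$, a set $\U(v)$ of $m_n(v)$ consecutive integers, all possible values of $U$ given $V=v$, such that $\R$ carries $P_{(u,v)}$ to $P_{(u+1,v)}$ for every $u\in\U(v)$.
\item[A4] For all large $n$ and each $v\in\V$, there is a number $\varphi_v(n)>0$ with
$$m_n(v)\varphi_v(n)\ge c\qquad\text{and}\qquad \min_{u\in\U(v)}P(U=u\mid V=v)\ge\varphi_v(n).$$
\end{description}

\begin{theorem}\label{general}
Suppose that \textbf{A1}--\textbf{A4} hold, that $\varphi(n):=\sup_{v\in\V}\varphi_v(n)\to0$, and that $P(V\in\V)\ge b_o>0$ for all large $n$. Fix $0<c_o<7b_oc/8$. Then for all large $n$, every convex non-decreasing $\Phi:\mathbb{R}^+\to\mathbb{R}^+$ and every real $\mu_n$,
\begin{equation}\label{low}
E\Phi\big(|L(Z)-\mu_n|\big)\ge c_o\,\Phi\Big(\frac{\e c}{16\varphi(n)}\Big).
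\end{equation}
\end{theorem}

In \cite{LMSZ}, inequality \eqref{low} is obtained for $c_o<b_oc/8$.

\section{Pairwise Markov chains}\label{pmc}
Let $Z_1,Z_2,\ldots$ be a stationary Markov chain on $\A\times\A$ with transition matrix $\mathbb{P}=(p_{\mathbf{C}\mathbf{C}'})$. As in \cite{LMSZ}, some power of $\mathbb{P}$ is assumed to have only positive entries. Fix states $\mathbf{A},\mathbf{B}$ with
$$\alpha:=\tfrac13P(Z_1=\mathbf{A},Z_3=\mathbf{B})>0,$$
and let
$$\nu(\mathbf{C}):=\frac{p_{\mathbf{AC}}\,p_{\mathbf{CB}}}{\sum_{\mathbf{C}'}p_{\mathbf{AC}'}\,p_{\mathbf{C}'\mathbf{B}}}$$
be the law of the state between them. Fix a state $\mathbf{D}$ with $q:=\nu(\mathbf{D})\in(0,1)$, and set
$$b(q):=\sqrt{2\pi q(1-q)}\,\exp\Big[\frac1{2q(1-q)}\Big].$$
(For $q=1$ this constant is undefined and the transformation below has nothing to act on.)

\para{Random variable $V$.}
For $1\le i\le\lfloor n/3\rfloor$, call position $3i-1$ \emph{free} if $Z_{3i-2}=\mathbf{A}$ and $Z_{3i}=\mathbf{B}$. Let $V$ be the number of free positions, and let $\V$ consist of the possible values of $V$ that are at least $2\alpha n/3$.

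Since all high powers of $\mathbb{P}$ are positive, the blocks $(Z_{3i-2},Z_{3i-1},Z_{3i})$ form an irreducible Markov chain on the triplets of positive probability. The law of large numbers for finite irreducible chains gives $V/n\to\alpha$ a.s. Thus
\begin{equation}\label{lln}
P(V\in\V)\to1.
\end{equation}

\para{Random variable $U$.}
Let $U$ be the number of free positions that carry $\mathbf{D}$. Define the \emph{skeleton} $F=f(Z)$ to be the word $Z$ with blanks in its free positions. It determines $V$, and filling its blanks in any way gives a word with the same skeleton.

In the product $P(Z=z)=P(Z_1=z_1)\prod_{j<n}p_{z_jz_{j+1}}$, the state in a free position $j$ appears only through $p_{\mathbf{A}z_j}p_{z_j\mathbf{B}}$, which is proportional to $\nu(z_j)$. Therefore
\begin{equation}\label{factor}
P(Z=z)=P\big(F=f(z)\big)\prod_{j\text{ free in }z}\nu(z_j),
\end{equation}
where the first factor is identified by summing over all fillings. So, given $F$, the free positions carry i.i.d.\ states with law $\nu$. In particular, given $V=v$, the variable $U$ is binomial $B(v,q)$ and is independent of $F$.

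\para{Proving A4.}
For $v\in\V$ take $\U(v):=[vq-\sqrt v,\,vq+\sqrt v]\cap\mathbb{Z}$. Since $v\ge2\alpha n/3$, for large $n$ this set lies in $\{0,\ldots,v-1\}$ and has $m_n(v)\ge2\sqrt v-1\ge\sqrt{2\alpha n}$ elements. The de Moivre--Laplace theorem \cite[Chapter VII]{F} states that, as $v\to\infty$ and uniformly in $|u-vq|\le\sqrt v$,
$$\binom vu q^u(1-q)^{v-u}=\frac{1+o(1)}{\sqrt{2\pi vq(1-q)}}\exp\Big[-\frac{(u-vq)^2}{2vq(1-q)}\Big].$$
The right side is at least $(1+o(1))/(b(q)\sqrt v)$, and $v\le n/3$. Hence \textbf{A4} holds with
\begin{equation}\label{const}
\varphi_v(n)=\varphi(n)=\frac1{b(q)\sqrt n},\qquad c=\frac{\sqrt{2\alpha}}{b(q)}.
\end{equation}

\para{The transformation $\R$ and the assumptions A2, A3.}
The transformation $\R$ of \cite{LMSZ} chooses uniformly one of the $V-U$ free positions not carrying $\mathbf{D}$, and writes $\mathbf{D}$ there. If $U=V$, we let it do nothing. This event has probability $Eq^V\to0$, so the convention has no bearing on \textbf{A1}. By \eqref{lip}, assumption \textbf{A2} holds with $A=2(\max S-\min S)$.

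By \eqref{factor}, a word with law $P_{(u,v)}$ can be generated in three stages:
\begin{enumerate}
\item draw the skeleton from the law of $F$ given $V=v$, which does not involve $u$;
\item choose a uniform $u$-element subset of its $v$ blanks and write $\mathbf{D}$ there;
\item fill the other blanks independently, with law $\nu$ conditioned to avoid $\mathbf{D}$.
\end{enumerate}
Let $u<v$ and apply $\R$. The skeleton is unchanged. The subset in (2) gains a uniformly chosen new element, so by symmetry it becomes a uniform $(u+1)$-element subset. The new element is chosen without regard to the states drawn in (3), so the remaining ones are still independent with the same law. These are the three stages for $P_{(u+1,v)}$, which proves \textbf{A3}.

\para{Main result.}
Insert \eqref{const} into Theorem \ref{general}. By \eqref{lln}, any $b_o<1$ is admissible, and we obtain the following.

\begin{theorem}\label{markov}
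Suppose that the transformation $\R$ above satisfies \textbf{A1}. Fix $0<c_o<7\sqrt{2\alpha}/(8b(q))$. Then for all large $n$, every convex non-decreasing $\Phi:\mathbb{R}^+\to\mathbb{R}^+$ and every real $\mu_n$,
$$E\Phi\big(|L(Z)-\mu_n|\big)\ge c_o\,\Phi\Big(\frac{\e\sqrt{2\alpha n}}{16}\Big).$$
\end{theorem}

This contains \cite[Theorem 3.1]{LMSZ}, where $c_o<\sqrt{2\alpha}/(8b(q))$. For $\Phi(x)=x^r$ with $r\ge1$, it gives
\begin{equation}\label{moment}
E|L_n-EL_n|^r\ge c_o\Big(\frac{\e\sqrt{2\alpha}}{16}\Big)^r n^{r/2}.
\end{equation}

\section{The upper bound}\label{upper}
In \cite{LMSZ}, the bound matching \eqref{moment} is deduced from a concentration inequality of Paulin \cite{P}. For completeness, here is the standard coupling argument.

Choose $k$ and $p_o>0$ such that all entries of $\mathbb{P}^k$ are at least $p_o$. Start two copies of the chain from any two states, and run them independently until they meet and together afterwards. Whatever their current states, they meet within the next $k$ steps with probability at least $p_o$. So on average they differ in at most $k/p_o$ positions.

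By \eqref{lip}, changing the value of $Z_j$ therefore changes $M_j:=E[L_n\mid Z_1,\ldots,Z_j]$ by at most $K:=Ak/p_o$. Hence $|M_j-M_{j-1}|\le K$. For a martingale with such increments, the Azuma--Hoeffding inequality \cite{Az} gives $P(|M_n-M_0|\ge s)\le2e^{-s^2/(2K^2n)}$. Thus
$$E|L_n-EL_n|^r\le\int_0^\infty2rs^{r-1}e^{-s^2/(2K^2n)}\,ds=r\,\Gamma(r/2)\,(2K^2n)^{r/2}.$$
Together with \eqref{moment}, this shows that \textbf{A1} implies $E|L_n-EL_n|^r\asymp n^{r/2}$ for every $r\ge1$.

\section{Proof of Theorem \ref{general}}\label{proof}
Let $G:=\max\{\e-d(Z),0\}$ be the amount by which the bias falls short of $\e$. By \textbf{A1} and \textbf{A2},
\begin{equation}\label{EG}
EG\le(\e+A)\Delta_n\to0.
\end{equation}
Fix a large $n$, a number $t>0$ and $v\in\V$. By \textbf{A3}, for $u\in\U(v)$,
\begin{equation}\label{step}
l(u+1,v)-l(u,v)=E[d(Z)\mid U=u,V=v]\ge\e-E[G\mid U=u,V=v].
\end{equation}
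We bound the size of
$$H:=\{u\in\U(v):\ |l(u,v)-\mu_n|<t\}.$$
If $H$ is not empty, sum \eqref{step} over all integers $u$ with $\min H\le u<\max H$. These integers lie in $\U(v)$, there are at least $|H|-1$ of them, and the left side telescopes to less than $2t$. Since $G\ge0$, we get
\begin{equation}\label{count}
\e(|H|-1)\le2t+\sum_{u\in\U(v)}E[G\mid U=u,V=v]\le2t+\frac{E[G\mid V=v]}{\varphi_v(n)},
\end{equation}
where the last step uses $P(U=u\mid V=v)\ge\varphi_v(n)$. The bound is trivially true for empty $H$.

Each of the other $m_n(v)-|H|$ points of $\U(v)$ has conditional probability at least $\varphi_v(n)$. So \textbf{A4} and \eqref{count} give
\begin{align*}
P\big(|l(U,V)-\mu_n|\ge t\bigm|V=v\big)&\ge\varphi_v(n)\big(m_n(v)-|H|\big)\\
&\ge c-\varphi(n)\Big(1+\frac{2t}{\e}\Big)-\frac{E[G\mid V=v]}{\e}.
\end{align*}
Multiply by $P(V=v)$ and sum over $v\in\V$:
\begin{equation}\label{key}
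P\big(|l(U,V)-\mu_n|\ge t\big)\ge\Big[c-\varphi(n)\Big(1+\frac{2t}{\e}\Big)\Big]P(V\in\V)-\frac{EG}{\e}.
\end{equation}

Now take $t=\e c/(16\varphi(n))$. The square bracket equals $7c/8-\varphi(n)$. By \eqref{EG}, the right side of \eqref{key}, which does not involve $\mu_n$, exceeds $c_o$ for all large $n$. Since $x\mapsto\Phi(|x-\mu_n|)$ is convex, and $\Phi$ is non-negative and non-decreasing, the conditional Jensen inequality yields
$$E\Phi\big(|L(Z)-\mu_n|\big)\ge E\Phi\big(|l(U,V)-\mu_n|\big)\ge\Phi(t)\,P\big(|l(U,V)-\mu_n|\ge t\big)\ge c_o\Phi(t).$$
This is \eqref{low}. \qed

\begin{thebibliography}{99}

\bibitem{Az} K. Azuma, Weighted sums of certain dependent random variables, \emph{T\^ohoku Math. J.} 19 (1967), 357--367.

\bibitem{CS} V. Chv\'atal and D. Sankoff, Longest common subsequences of two random sequences, \emph{J. Appl. Probab.} 12 (1975), 306--315.

\bibitem{DH} C. Deslandes and C. Houdr\'e, Variance bounds: some old and some new, arXiv:2401.03063.

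\bibitem{E} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. I, 3rd ed., Wiley, 1968.

\bibitem{FKS} J. Fox, M. Kwan and L. Sauermann, Combinatorial anti-concentration inequalities, with applications, arXiv:1905.12142.

\bibitem{GHL} R. Gong, C. Houdr\'e and J. Lember, Lower bounds on the generalized central moments of the optimal alignments score of random sequences, arXiv:1506.06067.

\bibitem{HM} C. Houdr\'e and J. Ma, On the order of the central moments of the length of the longest common subsequences in random words, arXiv:1212.3265.

\bibitem{LM} J. Lember and H. Matzinger, Standard deviation of the longest common subsequence, \emph{Ann. Probab.} 37 (2009), 1192--1235.

\bibitem{LMSZ} J. Lember, H. Matzinger, J. Sova and F. Zucca, Lower bounds for moments of global scores of pairwise Markov chains, arXiv:1602.05560.

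\bibitem{LMT} J. Lember, H. Matzinger and F. Torres, General approach to the fluctuations problem in random sequence comparison, arXiv:1211.5072.

\bibitem{P} D. Paulin, Concentration inequalities for Markov chains by Marton couplings and spectral methods, \emph{Electron. J. Probab.} 20 (2015), no. 79.

\bibitem{St} J. M. Steele, An Efron--Stein inequality for nonsymmetric statistics, \emph{Ann. Statist.} 14 (1986), 753--758.

\bibitem{W} M. S. Waterman, Estimating statistical significance of sequence alignments, \emph{Philos. Trans. Roy. Soc. London B} 344 (1994), 383--390.

\end{thebibliography}

\end{document}
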